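\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

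\title[PBW--filtration over $\bz$ and defining relations]
{PBW--filtration over $\bz$ and defining relations for $V^a_\bz(\la)$ in type ${\tt B}_n$, ${\tt D}_n$ and ${\tt G}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Fourier and Littelmann described the PBW-graded Weyl modules over the integers by generators and relations in type ${\tt A}_n$ and ${\tt C}_n$. We obtain such a description in type ${\tt B}_n$, ${\tt D}_n$ and ${\tt G}_2$, for every highest weight. The graded modules turn out to be free over $\bz$, so their graded characters do not depend on the characteristic. For general weights in type ${\tt B}_n$ and ${\tt D}_n$ the description is new also over the complex numbers. The proof combines Frobenius splitting with the Iwasawa decomposition.
\end{abstract}
\maketitle

\section*{Introduction}
Fix a simple complex Lie algebra $\g=\n^+\oplus\h\oplus\n^-$ with set of positive roots $R^+$. Let $V(\la)$ be its irreducible module with dominant highest weight $\la$ and highest weight vector $v_\la$. The PBW-filtration of $V(\la)$ records how many elements of $\n^-$ are needed to reach a vector from $v_\la$. The associated graded space $V^a(\la)$ is a cyclic module over the symmetric algebra of $\n^-$.

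The same construction can be carried out with Kostant's $\bz$-form. It gives a quotient
\[
V^a_\bz(\la)=S_\bz/I_\bz(\la)
\]
of a divided power algebra $S_\bz$, on which $\U_\bz(\n^+)$ acts. The ideal $I_\bz(\la)$ is stable under this action, so $\mathfrak{sl}_2$-theory shows that it contains the ideal
\[
J_\bz(\la)=S_\bz\cdot\Big(\U_\bz(\n^+)\circ\mathrm{span}\{f_\al^{(m)}\mid \al\in R^+,\ m>\langle\la,\al^\vee\rangle\}\Big).
\]
Three questions arise:
\begin{itemize}
\item Is $I_\bz(\la)=J_\bz(\la)$?
\item Is $V^a_\bz(\la)$ a free $\bz$-module?
\item Do the PBW-graded Weyl modules over all fields have the same graded character?
\end{itemize}

In type ${\tt A}_n$ and ${\tt C}_n$, Feigin, Fourier and Littelmann determined the ideal and a monomial basis over $\mathbb C$ in \cite{FFL1,FFL2}. In \cite{FFL3} they posed the last two questions for arbitrary $\g$, and answered all three for these two types.

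The results for other types that we know of are over $\mathbb C$. Monomial bases have been found for ${\tt G}_2$ and ${\tt D}_4$ by Gornitskii \cite{G1,G2}, for multiples of certain fundamental weights by Backhaus and Desczyk \cite{BD}, and for ${\tt B}_3$ by Backhaus and Kus \cite{BK}. The paper \cite{BK} is closest to ours. It shows that the relations above are complete for ${\tt G}_2$, and for the weights $m\om_i$ of ${\tt B}_n$ with $i\le 3$ or $n\le 4$, and it conjectures that its results extend to all $m\om_i$. The constructions of Makhlin \cite{M} and of Enugandla, Fang, Fourier and Steinert \cite{EFFS} apply to orthogonal Lie algebras of any rank. They concern weighted filtrations, for which the root vectors do not all commute.

We prove the following.

\begin{thm*}
Let $\g$ be of type ${\tt B}_n$, ${\tt D}_n$ or ${\tt G}_2$. For every dominant weight $\la$ one has $I_\bz(\la)=J_\bz(\la)$, and $V^a_\bz(\la)$ is a free $\bz$-module. The graded character of the PBW-graded Weyl module is the same over every field.
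\end{thm*}

Together with \cite{FFL3}, this answers the three questions for all classical Lie algebras. It also proves the part of the conjecture of Backhaus and Kus which concerns the ideal.

We do not use a straightening law. We work in characteristic $p$ with the algebra $A=\bigoplus_\la V^a(\la)^*$. A missing relation would give a rational function with a pole along a prime ideal of $A$. Frobenius splitting shows that this prime can be taken to be a divisor, along which the degeneration of the flag variety is generically smooth. The general point of the divisor then lifts to a point of the group over a field of Laurent series. By the Iwasawa decomposition the divisor has a dense orbit, and this forces it to impose only the known relations.

The algebra $A$, its description by orders of vanishing and its Frobenius splittings were studied by Hague \cite{H}. Splittings with maximal multiplicity were introduced in \cite{LMP}, and products of minors were used to construct them in \cite{LT}. We do not claim the existence of a splitting of $A$ as new. What we need is a finer property, see Definition~\ref{S}.

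We close with the limits of the result. Unlike \cite{FFL3}, we obtain neither an explicit monomial basis nor the tensor product property. The types ${\tt F}_4$, ${\tt E}_6$, ${\tt E}_7$ and ${\tt E}_8$ remain open. Sections~\ref{setup}--\ref{valuations} are valid for them, and reduce the problem to the property in Definition~\ref{S}.

\section{The setup over the integers: definitions and notation}\label{setup}
In the first three sections $\g$ may be semisimple. Let $G$ be the split simply connected group over $\bz$ with Lie algebra $\g$. Let $T\subset B$ be the maximal torus and the Borel subgroup, and $N^\pm$ the unipotent subgroups belonging to $\n^\pm$. We write $W$ for the Weyl group, $P$ for the weight lattice, $\al_i$ and $\om_i$ $(1\le i\le n)$ for the simple roots and fundamental weights, and $\rho=\sum_i\om_i$. Choose a Chevalley basis with root vectors $e_\beta,f_\beta$ and root homomorphisms $x_{\pm\beta}$, and an enumeration of $R^+$.

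For $\bs\in\bz_{\ge0}^{R^+}$ let $f^{(\bs)}=\prod_\beta f_\beta^{(s_\beta)}$ be the ordered product of divided powers. Its degree is $\sum s_\beta$ and its weight is $\sum s_\beta\beta$. These products form a basis of $\U_\bz(\n^-)$, and those of degree at most $d$ span the term $\U_\bz(\n^-)_d$ of a filtration. The associated graded algebra $S_\bz$ is the divided power algebra of $\fu_\bz=\g_\bz/\fb_\bz$. The adjoint action on $\fu_\bz$ induces actions of $B$ and $\U_\bz(\n^+)$ on $S_\bz$, denoted by $\circ$.

The lattice $V_\bz(\la)=\U_\bz(\n^-)v_\la$ is filtered by the $B$-submodules
\[
V_\bz(\la)_d=\U_\bz(\n^-)_d\,v_\la .
\]
The associated graded module is $V^a_\bz(\la)=S_\bz/I_\bz(\la)$, where $I_\bz(\la)$ is a graded $B$-stable ideal, see \cite[Section 2]{FFL3}. It contains the graded $B$-stable ideal $J_\bz(\la)$ of the introduction. The quotient $S_\bz/J_\bz(\la)$ is finitely generated over $\bz$, because it is spanned by the $f^{(\bs)}$ with $s_\al\le\langle\la,\al^\vee\rangle$ for all $\al$.

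\begin{rem}
Over $\bz$ one has to list all divided powers $f_\al^{(m)}$ with $m>\langle\la,\al^\vee\rangle$, and not only the first one. Indeed $f_\al\cdot f_\al^{(m)}=(m+1)f_\al^{(m+1)}$. The proofs in \cite{FFL3} use all of them, and we read the statements there in this way.
\end{rem}

For a field $k$ put $S_k=S_\bz\otimes k$ and $V_k(\la)=V_\bz(\la)\otimes k$. Let $V_k(\la)_d$ be the image of $V_\bz(\la)_d\otimes k$ in $V_k(\la)$, and let $V^a_k(\la)=S_k/I_k(\la)$ be the associated graded module. It has the same dimension as $V(\la)$. Let $J_k(\la)\subseteq I_k(\la)$ be the ideal generated by the image of $J_\bz(\la)$.

\section{The dual algebra}\label{dual}
Until the end of Section~\ref{splitting}, $k$ is an algebraically closed field of characteristic $p>0$ and all groups are taken over $k$.

The dual $H^0(\la)$ of $V_k(\la)$ is the space of sections of a line bundle $\mathcal L_\la$ on $G/B$, that is, of functions $s$ on $G$ with $s(gb)=\la(b)s(g)$, see \cite[II.2.13]{J}. For non-dominant $\la$ this space is zero. On the big cell $N^-T$ we use the coordinates $\prod_\beta x_{-\beta}(y_\beta)\cdot\tau$. We write $z^\la$ for the function $\la(\tau)$ and put $z_i=z^{\om_i}$. Then
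\[
s=\sum_\bs\langle s,f^{(\bs)}v_\la\rangle\,y^\bs z^\la .
\]
So $C=\bigoplus_\la H^0(\la)$ is a subalgebra of $k[y_\beta,z_i^{\pm1}]$, and inverting $z^\rho$ in $C$ gives the whole ring. Let $\ord s$ be the smallest degree in $y$ which occurs in $s$. We call the part of $s$ of this degree its \emph{lowest form}. Note that $\ord s>d$ if and only if $s$ vanishes on $V_k(\la)_d$.

We now regard the $y_\beta$ as the coordinates on $\fu=\fu_\bz\otimes k$ dual to the $f_\beta$. The monomials $y^\bs$ and $f^{(\bs)}$ are dual bases of $k[\fu]$ and $S_k$. Define subspaces of $k[\fu\times T]=k[y_\beta,z_i^{\pm1}]$ by
\[
A(\la)=I_k(\la)^\perp z^\la\ \subseteq\ \tA(\la)=J_k(\la)^\perp z^\la .
\]
They are dual to $V^a_k(\la)$ and to $S_k/J_k(\la)$, so they have finite dimension. The space $A(\la)$ is spanned by the lowest forms of the elements of $H^0(\la)$. Hence $A=\bigoplus_\la A(\la)$ is a subalgebra of $k[\fu\times T]$. Our task is to show that $A(\la)=\tA(\la)$.

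The group $G^a=B\ltimes\fu$ acts on $\fu\times T$. Here $\fu$ translates the first factor, while $B$ acts linearly on $\fu$ and through $B\to T$ on $T$. Translation by $\sum c_\beta f_\beta$ is dual to multiplication by $\prod_\beta\sum_m c_\beta^mf_\beta^{(m)}$. Therefore $A(\la)$ and $\tA(\la)$ are $G^a$-stable, and $V^a_k(\la)$ is a $G^a$-module. We also let $T$ act on itself by multiplication, and put $H=G^a\times T$. An $H$-stable subspace of $k[\fu\times T]$ is graded by the exponent of $z$ and by the weight in $y$.

\begin{lem}\label{basic}
\begin{itemize}
\item[{\it i)}] If $Fz^\la\in\tA(\la)$ and $\al\in R^+$, then $F(cf_\al)$ is a polynomial in $c$ of degree at most $\langle\la,\al^\vee\rangle$.
\item[{\it ii)}] If $\mu$ is dominant and $\langle\mu,\beta^\vee\rangle>0$, then $y_\beta z^{m\mu}\in A$ for large $m$. In particular $A[z^{-\rho}]=k[\fu\times T]$.
\item[{\it iii)}] Every nonzero $H$-stable prime ideal of $A$ contains some $z_i$.
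\end{itemize}
\end{lem}
\begin{proof}
The coefficient of $c^m$ in $F(cf_\al)$ is the value of $F$ on $f_\al^{(m)}$. This gives {\it i)}.

In {\it ii)}, the bundle $\mathcal L_\mu$ comes from an ample bundle on a partial flag variety, on which $f_\beta$ is a nonzero tangent vector at the base point. High powers separate tangent vectors, so $f_\beta v_{m\mu}\ne0$. A functional on the weight space of this vector which does not vanish on it has a multiple of $y_\beta z^{m\mu}$ as lowest form.

A nonzero space of polynomials which is stable under translations contains $1$. So an ideal as in {\it iii)} contains some $z^\la$ with $\la$ dominant, and hence some $z_i$.
\end{proof}

Let $\mathbf 1=(1,\dots,1)\in\bz^{R^+}$. Define an additive operator $\Phi$ on $k[\fu\times T]$ by
\begin{equation}\label{Phi}
\Phi(c\,y^\bs z^\la)=c^{1/p}\,y^{(\bs+\mathbf 1)/p-\mathbf 1}\,z^{(\la+2\rho)/p-2\rho},
\end{equation}
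where the right hand side is read as $0$ if an exponent is not integral. It satisfies $\Phi(a^pb)=a\,\Phi(b)$.

\begin{lem}\label{cartier}
One has $\Phi(A)\subseteq A$. Suppose that $\sigma\in A(2\rho)$ is homogeneous in $y$, with leading term $\pm\prod_\beta y_\beta$ for some lexicographic order. Then $\Phi(\sigma^{p-1})=1$.
\end{lem}
\begin{proof}
The canonical bundle $\om$ of $G/B$ is $\mathcal L_{-2\rho}$, and $z^{-2\rho}$ corresponds to $\bigwedge dy_\beta$. The trace map $\mathrm{Fr}_*\om\to\om$ of the Frobenius morphism, tensored with $\mathcal L_\mu$, gives a map $H^0(p\mu-2\rho)\to H^0(\mu-2\rho)$. In local coordinates it is given by \eqref{Phi}, see \cite[Section 1.3]{BrK}. So $\Phi(C)\subseteq C$. The operator $\Phi$ changes degrees by a strictly increasing function. Hence it maps the lowest form of $s$ either to $0$ or to the lowest form of $\Phi(s)$. This proves the first claim.

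The monomials of $\sigma^{p-1}$ have degree $(p-1)\sharp R^+$. Among them only $\prod y_\beta^{p-1}$ has all exponents congruent to $-1$ modulo $p$, and its coefficient is $1$.
\end{proof}

The use of leading terms here follows Knutson \cite{K}.

\begin{dfn}\label{S}
An $H$-stable prime ideal $\fp\subset A$ is \emph{good} if there are $\pi\in\fp$ and $h\in A$ such that
\[
\Phi(\pi^{p-1}h)\notin\fp .
\]
We say that $G$ has the \emph{splitting property} if all nonzero $H$-stable prime ideals of $A$ are good.
\end{dfn}

For a set $\Sigma$ of simple roots let $G_\Sigma$ be the derived group of the corresponding Levi subgroup, and let $R_\Sigma^+$ be its set of positive roots.

\begin{lem}\label{levi}
Let $\fp$ be a nonzero $H$-stable prime ideal with $z_i\notin\fp$ for all $\al_i\notin\Sigma$. If $G_\Sigma$ has the splitting property, then $\fp$ is good.
\end{lem}
\begin{proof}
Let $A^\Sigma$ and $\Phi_\Sigma$ be the algebra and the operator for $G_\Sigma$. The Weyl module of $G_\Sigma$ is the sum of the weight spaces of $V_k(\la)$ with weights in $\la-\bz\Sigma$. So $A^\Sigma$ is a subalgebra of $A$, involving only the $y_\beta$ with $\beta\in R^+_\Sigma$ and the $z_i$ with $\al_i\in\Sigma$. The prime ideal $\fp\cap A^\Sigma$ is stable under the group $H$ for $G_\Sigma$, and it is nonzero by Lemma~\ref{basic} {\it iii)}. Choose $\pi$ and $h$ for it.

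Put $\mu=\sum_{\al_i\notin\Sigma}\om_i$. By Lemma~\ref{basic} {\it ii)}, for large $m$ the element
\[
h'=h\,z^{(pm+2p-2)\mu}\prod_{\beta\notin R_\Sigma^+}y_\beta^{p-1}
\]
lies in $A$. By \eqref{Phi} we have $\Phi(\pi^{p-1}h')=\Phi_\Sigma(\pi^{p-1}h)\,z^{m\mu}\notin\fp$.
\end{proof}

\section{Valuations and Iwahori orbits}\label{valuations}
The type of $\g$ plays no role in this section. We prove:

\begin{thm}\label{criterion}
If $G$ has the splitting property, then $A(\la)=\tA(\la)$ for all dominant $\la$.
\end{thm}

We do not assume that $A$ is Noetherian. Let $\ell=\sharp R^++n$ be its transcendence degree over $k$. By a \emph{boundary prime} we mean an $H$-stable prime ideal $\fp\subset A$ containing $z^\rho$, such that $A_\fp$ is a discrete valuation ring whose residue field $\kappa$ has transcendence degree $\ell-1$. The theorem is the combination of Lemma~\ref{exists} and Proposition~\ref{nopole}.

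\begin{lem}\label{exists}
Suppose that $G$ has the splitting property and that $A(\la)\ne\tA(\la)$. Then $\tA(\la)\not\subset A_\fp$ for some boundary prime $\fp$.
\end{lem}
\begin{proof}
The ideal $\fq=\{a\in A\mid a\tA(\la)\subset A\}$ is proper and $H$-stable. It contains a power of $z^\rho$, by Lemma~\ref{basic} {\it ii)}. Let $\fp$ be a minimal prime over $\fq$. The intersection of the $H$-translates of $\fp$ contains $\fq$. It is the kernel of the coaction $A\to k[H]\otimes A/\fp$, so it is prime. Hence it equals $\fp$, and $\fp$ is $H$-stable.

Put $O=A_\fp$. Since $\tA(\la)$ has finite dimension and $\fq\subseteq\fp$, there is an $F\in\tA(\la)$ outside $O$. The rule $\Phi(a/b)=\Phi(ab^{p-1})/b$ extends $\Phi$ to the fraction field $E$ of $A$, and $\Phi(O)\subseteq O$. Choose $\pi\in\fp$ and $h\in A$ such that $\theta=\Phi(\pi^{p-1}h)$ is a unit of $O$.

{\it The ideal $\pi O$ is radical.} If $a,b\in O$ and $a^p=\pi b$, then
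\[
\theta a=\Phi(\pi^{p-1}ha^p)=\pi\,\Phi(hb),
\]
so $a\in\pi O$.

{\it It is the maximal ideal.} The radical of $\fq O$ is $\fp O$, so $\pi^jF\in O$ for some $j\ge1$. Take $j$ minimal. Then $\pi^jF\notin\pi O$, so there is a minimal prime $\fp'\subset O$ over $\pi O$ with $\pi^jF\notin\fp'$. For $a\in\fq$ we have $a\cdot\pi^jF=\pi^j(aF)\in\fp'$, whence $a\in\fp'$. Thus $\fp'=\fp O$. So $\fp O$ is the only prime over the radical ideal $\pi O$, and the two are equal.

{\it The ring $O$ is a discrete valuation ring.} An element of $O$ outside $\bigcap_j\pi^jO$ is a unit times a power of $\pi$. So $\fp_0=A\cap\bigcap_j\pi^jO$ is prime. It is $H$-stable, because $\pi^jO=\fp^jO$. It is $\Phi$-stable, because $\Phi(\pi^{pj}O)\subseteq\pi^jO$. A $\Phi$-stable prime is not good, so $\fp_0=0$.

{\it The residue field.} We use an argument known from the work of Datta and Smith \cite{DS}. The field $E$ has degree $p^\ell$ over $E^p$. The $E^p$-bilinear form $(a,b)\mapsto\Phi(ab)^p$ is non-degenerate, and on $O$ it has values in $O^p$. Choose a basis of $E$ over $E^p$ inside $O$. Then $O$ lies in the $O^p$-span of the dual basis, so $O$ is a free $O^p$-module of rank $p^\ell$. Therefore
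\[
p^\ell=\dim_{\kappa^p}O/\pi^pO=p\,[\kappa:\kappa^p].
\]
A $p$-basis of $\kappa$ is algebraically independent over $k$, so $\kappa$ has transcendence degree at least $\ell-1$. It is less than $\ell$ because $\fp\ne0$.
\end{proof}

\begin{lem}\label{orbit}
Let $\fp$ be a boundary prime. There are $w\in W$ and a $k$-point $x$ of $\Spec A$ with the following properties:
\begin{itemize}
\item[{\it a)}] $\fp$ is the ideal of the orbit $G^ax$;
\item[{\it b)}] an element of $A(\mu)$ which is homogeneous of weight $\gamma$ in $y$ vanishes at $x$ unless $\gamma=\mu-w\mu$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\mathcal C\subset C[t,t^{-1}]$ be the span of the elements $t^js$ with $s\in H^0(\mu)$ and $j\ge-\ord s$. This is a $k[t]$-algebra and a domain. Sending $t^{-\ord s}s$ to the lowest form of $s$ identifies $\mathcal C/t\mathcal C$ with $A$.

Let $\mathcal O$ be the localization of $\mathcal C$ at the preimage of $\fp$, and let $\pi\in\mathcal O$ lift a uniformizer of $A_\fp$. Then $t,\pi$ is a regular sequence which generates the maximal ideal. So the associated graded ring of $\mathcal O$ is $\kappa[t,\pi]$. The completion of $\mathcal O$ has a coefficient field containing $k$, and is therefore $\kappa[[t,\pi]]$. These two facts hold without a Noetherian hypothesis, see \cite[Theorems 16.2 and 28.3]{Ma}. The image of $z^\rho$ in the completion is nonzero, since it is nonzero modulo $t$. It stays nonzero when we substitute $\pi=t^j$ with $j$ large. We obtain a homomorphism of $k[t]$-algebras
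\[
\xi:\mathcal C\to\kappa[[t]],\qquad \xi(z^\rho)\ne0,
\]
whose reduction modulo $t$ is the natural map $\bar\xi:A\to\kappa$. As $C[z^{-\rho}]=k[N^-T]$, the map $\xi$ is evaluation at a point $g\in G(K)$, where $K=\kappa((t))$.

For dominant $\mu$ consider the lattice
\[
\mathcal V(\mu)=\sum_d t^d\,V_k(\mu)_d\otimes\kappa[[t]]\ \subset\ V_k(\mu)\otimes K .
\]
Its reduction modulo $t$ is $V^a_k(\mu)\otimes\kappa$. Evaluation at a point $g'\in G(K)$ maps $\mathcal C$ into $\kappa[[t]]$ if and only if $g'v_\mu\in\mathcal V(\mu)$ for all $\mu$. In that case the reduction $A\to\kappa$ is given by the classes of the vectors $g'v_\mu$.

Let $\mathcal I\subset G(\kappa[[t]])$ be the Iwahori subgroup, that is, the preimage of $B(\kappa)$. It is generated by $B(\kappa[[t]])$ and the elements
\[
x_{-\beta}(tc)=\sum_mc^mt^mf_\beta^{(m)},\qquad c\in\kappa[[t]].
\]
These generators preserve every $\mathcal V(\mu)$. Modulo $t$ they act as elements of $B(\kappa)$ and as translations. So $\mathcal I$ acts on the reductions through $G^a(\kappa)$.

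The Iwasawa decomposition $G(K)=G(\kappa[[t]])B(K)$, see \cite[\S 8]{St}, and the Bruhat decomposition of $G(\kappa)$ give
\[
g=\iota\,\dot w\,t^\nu u,\qquad \iota\in\mathcal I,\quad u\in N^+(K).
\]
Here $\nu$ is a cocharacter of $T$, and $\dot w\in G(k)$ represents some $w\in W$. It follows that $t^{\langle\mu,\nu\rangle}\dot wv_\mu=\iota^{-1}gv_\mu$ lies in $\mathcal V(\mu)$ for all $\mu$. The classes of these vectors define a $k$-point $x$ of $\Spec A$. It satisfies {\it b)}, since $\dot wv_\mu$ has weight $w\mu$. The point $\bar\xi$ lies in $G^a(\kappa)x$, and its kernel $\fp$ is $G^a$-stable. This gives {\it a)}.
\end{proof}

\begin{prop}\label{nopole}
If $\fp$ is a boundary prime, then $\tA(\la)\subset A_\fp$ for all dominant $\la$.
\end{prop}
\begin{proof}
Let $w$ and $x$ be as in Lemma~\ref{orbit}.

{\it Step 1: a model of finite type.} Let $A'\subset A$ be generated by finitely many of the spaces $A(\mu)$. We take enough of them so that $A'$ contains the $z_i$, so that $A'[z^{-\rho}]=k[\fu\times T]$, and so that $\fp'=\fp\cap A'$ has height one. The normalization of $A'$ is finite over $A'$, and $A_\fp$ is one of its localizations. After enlarging $A'$ again we therefore have $A'_{\fp'}=A_\fp$.

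The group $H$ acts on the variety $Y=\Spec A'$, which contains $\fu\times T$ as the open set $z^\rho\ne0$. The ideal $\fp'$ defines a divisor $D$ in which $G^ax$ is dense. Both $Y$ and $D$ are smooth at the generic point of $D$, hence also at $x$. The components of $Y\setminus(\fu\times T)$ are $G^a$-stable, so $D$ is the only one through $x$.

{\it Step 2: the weights which survive on $D$.} Write $A'(\mu)=A'\cap A(\mu)$. We claim that the semigroup $\Lambda=\{\mu\mid A'(\mu)\not\subset\fp'\}$ spans $P\otimes\mathbb Q$. Suppose that it lies in a hyperplane $\Pi$. The domain $A'_\Pi=\bigoplus_{\mu\in\Pi}A'(\mu)$ has transcendence degree at most $\ell-1$, and it maps onto $A'/\fp'$. So this map is an isomorphism, and the degree is exactly $\ell-1$.

Now $z^\mu\in\fp'$ for every regular dominant $\mu$, so $\Pi$ contains no such weight. Hence the dominant weights in $\Pi$ all lie on one wall $\langle\,\cdot\,,\al_i^\vee\rangle=0$. For these weights $f_{\al_i}\in I_k(\mu)$, so the variable $y_{\al_i}$ does not occur in $A'_\Pi$. Then the transcendence degree is at most $\ell-2$, a contradiction. This proves the claim. Since $\Lambda$ is a semigroup of dominant weights, its regular elements span $P\otimes\mathbb Q$ as well.

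{\it Step 3: a root direction transversal to $D$.} Let $T$ act on $Y$ by giving $y^\bs z^\mu$ the character $\mu-w\mu-\sum s_\beta\beta$. This action preserves $D$, and it fixes $x$ by Lemma~\ref{orbit} {\it b)}. Let $T_0$ be the largest subtorus which acts trivially on the line $T_xY/T_xD$. Its codimension is at most one.

The fixed locus of a torus on a smooth variety is smooth, and its tangent spaces are the fixed subspaces \cite{I}. So the component $Z$ of $Y^{T_0}$ through $x$ is smooth at $x$ and is not contained in $D$. Therefore $Z\cap(\fu\times T)$ is dense in $Z$. On this set $y_\beta=0$, unless $\beta$ is trivial on $T_0$. At most one positive root is trivial on $T_0$. Thus there is an $\al\in R^+$ such that $y_\beta=0$ on $Z$ for all $\beta\ne\al$.

Let $\mu\in\Lambda$ be regular. The space $A'(\mu)$ is $G^a$-stable and does not vanish on $G^ax$. So it contains an element which is nonzero at $x$, and we may take it homogeneous of weight $\mu-w\mu$. Its restriction to $Z$ is a nonzero multiple of $y_\al^jz^\mu$, where $j\al=\mu-w\mu$. We have $j\ne0$, because $z^\mu$ vanishes at $x$. Since $\mu$ and $w\mu=\mu-j\al$ have the same length, $j=\langle\mu,\al^\vee\rangle$. Hence
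\[
\zeta(\mu)=y_\al^{\langle\mu,\al^\vee\rangle}z^\mu
\]
is a unit of the local ring $\mathcal O_{Z,x}$.

By Step 2, $\zeta(\mu)$ is then a unit for all $\mu$ in a subgroup of finite index in $P$. The ring $\mathcal O_{Z,x}$ is normal, so $\zeta(\mu)$ is a unit for all $\mu\in P$. Moreover $y_\al^{-\langle\rho,\al^\vee\rangle}=z^\rho/\zeta(\rho)$ lies in $\mathcal O_{Z,x}$, and hence so does $y_\al^{-1}$.

{\it Step 4: conclusion.} Suppose that $F\in\tA(\la)$ has a pole along $D$. Then $1/F$ is regular and zero at a general point of $D$. The orbit $G^ax$ is dense in $D$ and $\tA(\la)$ is $G^a$-stable. After translating $F$ we may therefore assume that $1/F$ is regular at $x$ and vanishes there. On the other hand, with $m=\langle\la,\al^\vee\rangle$, Lemma~\ref{basic} {\it i)} gives
\[
F|_Z=\sum_{j\le m}c_j\,y_\al^j\,z^\la=\zeta(\la)\sum_{j\le m}c_j\,y_\al^{j-m}\ \in\ \mathcal O_{Z,x}.
\]
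This is a contradiction.
\end{proof}

\section{Roots and minors in type ${\tt B}$ and ${\tt D}$}\label{minors}
Let $G=Spin_M$ with $M\ge5$, where $M=2n+1$ or $M=2n$. Put $\bar a=M+1-a$ and $\varpi_j=\ve_1+\dots+\ve_j$. We use the standard basis $u_1,\dots,u_M$ of $V_k(\om_1)$. For $a\le n$ the vectors $u_a$ and $u_{\bar a}$ have the weights $\ve_a$ and $-\ve_a$. In type ${\tt B}$ the vector $u_{n+1}$ has weight $0$. The group $B$ acts by upper triangular matrices. The invariant quadratic form is $\sum_{a\le n}\pm\xi_a\xi_{\bar a}$, with an extra term $\pm\xi_{n+1}^2$ in type ${\tt B}$.

The matrix of $\prod_\beta x_{-\beta}(y_\beta)$ is $1+Y$ plus terms of higher degree, where $Y=\sum_\beta y_\beta f_\beta$. The positive roots correspond bijectively to the pairs $(a,s)$ with $s<a<\bar s$, the root being the weight of $u_s$ minus the weight of $u_a$. For such a pair the entry $y_{a,s}=Y_{a,s}$ is the corresponding variable $y_\beta$ up to sign. The remaining entries in the columns $s\le n$ and below the diagonal are
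\begin{equation}\label{mirror}
Y_{\bar s,s}=0,\qquad Y_{a,s}=\pm y_{\bar s,\bar a}\quad\text{for }a>\bar s .
\end{equation}

\begin{lem}\label{elements}
\begin{itemize}
\item[{\it i)}] Let $j<M/2$. Every $j\times j$ minor of $Y$ with columns $1,\dots,j$ and rows greater than $j$, multiplied by $z^{\varpi_j}$, lies in $A$.
\item[{\it ii)}] One has $\varphi z_1\in A$ for a quadratic form $\varphi=\sum_{r=2}^n\pm y_{r,1}y_{\bar r,1}$, with an extra term $\pm y_{n+1,1}^2$ in type ${\tt B}$.
\end{itemize}
\end{lem}
\begin{proof}
The corresponding minor of the matrix of $g\in G$ is an element of $H^0(\varpi_j)$. It has no terms of degree less than $j$, and its part of degree $j$ is the minor of $Y$. This gives {\it i)}.

The first column of the matrix of $g\in N^-$ is an isotropic vector with first entry $1$. So its last entry is a quadratic form in the others, and has a lowest form $\varphi$ as in {\it ii)}.
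\end{proof}

For $3\le c\le M$ put $j=\lfloor(c-1)/2\rfloor$. Let $\delta_c$ be the minor of $Y$ with columns $1,\dots,j$ and rows $c-j,\dots,c-1$. Define
\[
d_c=\delta_c\,z^{\varpi_j}\in A,\qquad \sigma=\prod_{c=3}^Md_c .
\]
Each $j\le n-1$ occurs twice in this product, and in type ${\tt B}$ the value $j=n$ occurs once. Hence $\sigma\in A(2\rho)$.

\begin{exam}
For $M=5$ we have $\delta_3=y_{2,1}$, $\delta_4=y_{3,1}$, $\delta_5=-y_{3,2}y_{4,1}$ and $\varphi=\pm y_{2,1}y_{4,1}\pm y_{3,1}^2$.
\end{exam}

\begin{lem}\label{sigma}
One has $\Phi(\sigma^{p-1})=1$. If $\mathsf m$ is a monomial in $z_1$ and $y_{2,1},\dots,y_{M-1,1}$ which is not a $p$-th power, then $\Phi(\sigma^{p-1}\mathsf m)=0$.
\end{lem}
\begin{proof}
Order the variables by $y_{a,s}>y_{a',s'}$ if $s>s'$, or if $s=s'$ and $a<a'$. By \eqref{mirror}, the largest variable in the matrix of $\delta_c$ is its upper right entry $y_{c-j,j}$, and it occurs only once. The complementary matrix has the same form. By induction the leading term of $\delta_c$ is $\pm\prod_{s=1}^jy_{c-s,s}$. Every variable $y_{a,s}$ occurs in exactly one of these products, the one with $c=a+s$. So Lemma~\ref{cartier} gives the first claim.

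No $\delta_c$ uses the row $M$. By \eqref{mirror}, each $\delta_c$ therefore has degree one in the variables $y_{a,1}$. So the degree of $\sigma$ in the other variables is equal to the number of these variables. Suppose that a monomial $\mathsf m'$ of $\sigma^{p-1}$ satisfies $\Phi(\mathsf m'\mathsf m)\ne0$. Its exponents in the other variables are congruent to $-1$ modulo $p$, so they are all equal to $p-1$.

Now give $y_{a,s}$ the degree $\mathbf e_a+\mathbf e_{\bar s}\in\bz^M$. By \eqref{mirror} all minors are homogeneous for this grading. The degrees of the $y_{a,1}$ are linearly independent. Hence $\mathsf m'$ is the leading monomial of $\sigma^{p-1}$, in which all variables have exponent $p-1$. Then \eqref{Phi} shows that $\mathsf m$ is a $p$-th power.
\end{proof}

\section{The splitting property for $Spin_M$ and ${\tt G}_2$}\label{splitting}
\begin{prop}\label{spin}
The group $Spin_M$ has the splitting property for all $M\ge3$.
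\end{prop}
\begin{proof}
Let $\fp$ be a nonzero $H$-stable prime ideal. We use induction on $M$.

For $M=3,4$ the group is a product of copies of $SL_2$. The element $\sigma=\prod_i(z_i\cdot y_{\al_i}z_i)$ satisfies $\Phi(\sigma^{p-1})=1$, and it lies in $\fp$ by Lemma~\ref{basic} {\it iii)}. So $\fp$ is good.

Let $M\ge5$. If $z_1\notin\fp$, then Lemma~\ref{levi} applies with $G_\Sigma=Spin_{M-2}$. So assume $z_1\in\fp$, and put $v_a=y_{a,1}z_1\in A$ for $2\le a\le M-1$.

Fix $r$ with $2\le r\le n$. A monomial of $\varphi^{p-1}y_{r,1}y_{\bar r,1}$ can be a $p$-th power only if it comes from the term $(y_{r,1}y_{\bar r,1})^{p-1}$ of $\varphi^{p-1}$. Lemma~\ref{sigma} therefore gives
\[
\Phi\big(z_1^{p-1}\cdot\sigma^{p-1}(\varphi z_1)^{p-1}v_rv_{\bar r}\big)=\pm v_rv_{\bar r}.
\]
If $v_rv_{\bar r}\notin\fp$ for some $r$, then $\fp$ is good with $\pi=z_1$.

It remains to treat the case where $v_rv_{\bar r}\in\fp$ for all $r$. We show that $\sigma\in\fp$. Then $\fp$ is good with $\pi=\sigma$ and $h=1$.

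First we claim that $v_a\in\fp$ for $n<a<M$. For every $r$, one of $v_r$ and $v_{\bar r}$ lies in $\fp$, and $\fp$ is stable under $\U(\n^+)$.
\begin{itemize}
\item In type ${\tt B}$ the operator $e_{\ve_r}^{(2)}$ maps $v_r$ to $\pm v_{\bar r}$, so $v_{\bar r}\in\fp$ for all $r$. The relation $z_1\cdot\varphi z_1=\sum_r\pm v_rv_{\bar r}\pm v_{n+1}^2$ then gives $v_{n+1}\in\fp$.
\item In type ${\tt D}$ the operator $e_{\ve_r-\ve_n}e_{\ve_r+\ve_n}$ maps $v_r$ to $\pm v_{\bar r}$ for $r<n$. For $r=n$ we may interchange $u_n$ and $u_{n+1}$, that is, replace $\ve_n$ by $-\ve_n$. This does not change $B$ or $A$. We choose the numbering for which $v_{n+1}\in\fp$, and define $\sigma$ accordingly.
\end{itemize}

If all $v_a$ lie in $\fp$, then so does $\sigma$, since $d_3=v_2$. Otherwise let $j+1$ be the largest index with $v_{j+1}\notin\fp$. Then $1\le j\le n-1$. Take the rows $j+1,\dots,2j+1$ and the columns $1,\dots,j$ of $Y$, and repeat the first column. The determinant is zero, and its expansion along the repeated column gives
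\[
v_{j+1}\,d_{2j+2}=\sum_{a=j+2}^{2j+1}\pm v_a\,\eta_a z^{\varpi_j}.
\]
Here $\eta_a$ is the minor obtained by omitting the row $a$. By Lemma~\ref{elements} we have $\eta_az^{\varpi_j}\in A$, so the right hand side lies in $\fp$. Hence $d_{2j+2}\in\fp$, and so $\sigma\in\fp$.
\end{proof}

\begin{prop}\label{g2}
The group of type ${\tt G}_2$ has the splitting property.
\end{prop}
\begin{proof}
Let $a$ be the short and $b$ the long simple root, so that $\om_1=2a+b$ and $\om_2=3a+2b$. Consider the vectors
\[
f_{3a+2b}f_a\,v_{\om_1},\qquad f_{2a+b}f_b\,v_{\om_2},\qquad f_{a+b}f_{3a+b}\,v_{\om_2}.
\]
The first is the extremal vector of weight $-\om_1$. The other two are $\pm e_a$ and $\pm f_a$ in $V_\bz(\om_2)=\g_\bz$, since all structure constants involved are $\pm1$. So each of the three generates its weight space over $\bz$.

Neither $4a+2b$ nor $2a+2b$ is a root. The lowest forms of the three dual functionals are therefore of the shape $\varphi_1z_1$, $\varphi_2z_2$ and $\varphi_3z_2$ with quadratic forms
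\begin{align*}
\varphi_1&=y_ay_{3a+2b}+c_1\,y_{a+b}y_{3a+b}+c_2\,y_{2a+b}^2,\\
\varphi_2&=y_by_{2a+b}+c_3\,y_{a+b}^2,\\
\varphi_3&=y_{a+b}y_{3a+b}+c_4\,y_{2a+b}^2 .
\end{align*}
The variable $y_a$ does not occur in $\varphi_3$, because $f_av_{\om_2}=0$. Use a lexicographic order beginning with $y_a>y_b>y_{a+b}$. Then Lemma~\ref{cartier} applies to
\[
\sigma=z_1\cdot\varphi_1z_1\cdot\varphi_2z_2\cdot\varphi_3z_2\in A(2\rho).
\]
An $H$-stable prime which contains $z_1$ contains $\sigma$, so it is good. A nonzero one which does not contain $z_1$ is good by Lemma~\ref{levi}, with $G_\Sigma=SL_2$.
\end{proof}

\section{The main theorem}
\begin{thm}\label{main}
Let $\g$ be of type ${\tt B}_n$, ${\tt D}_n$ or ${\tt G}_2$ and let $\la$ be dominant. Then $V^a_\bz(\la)$ is a free $\bz$-module, and the ideal $I_\bz(\la)$ is generated by
\[
\U_\bz(\n^+)\circ\mathrm{span}\{f_\al^{(m)}\mid\al\in R^+,\ m>\langle\la,\al^\vee\rangle\}.
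\]
\end{thm}

\begin{cor}\label{cor}
Under the same hypotheses the following holds.
\begin{itemize}
\item[{\it i)}] Each $V_\bz(\la)_d$ is a direct summand of $V_\bz(\la)$.
\item[{\it ii)}] For every field $k$ one has $V^a_k(\la)=V^a_\bz(\la)\otimes k=S_k/J_k(\la)$. In particular the graded character of $V^a_k(\la)$ does not depend on $k$.
\item[{\it iii)}] Let $k$ be algebraically closed, of any characteristic, and let $F\ne0$ be a homogeneous polynomial on $\g/\fb$. Then $Fz^\la$ is the lowest form of a section of $\mathcal L_\la$ if and only if
\[
\deg_c F\big(y+c\,(b\circ f_\al)\big)\le\langle\la,\al^\vee\rangle
\]
for all $y\in\g/\fb$, $b\in B$ and $\al\in R^+$.
\end{itemize}
\end{cor}

\begin{proof}[Proof of the theorem and the corollary]
Put $Q=S_\bz/J_\bz(\la)$. This finitely generated abelian group maps onto $V^a_\bz(\la)$, which has rank $\dim V(\la)$. Let $p$ be any prime and $k=\overline{\mathbb F}_p$. Theorem~\ref{criterion} and Propositions~\ref{spin} and~\ref{g2} give
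\[
\dim_kQ\otimes k=\dim\tA(\la)=\dim A(\la)=\dim V(\la)\le\operatorname{rank}Q .
\]
So $Q$ has no $p$-torsion, and its rank is $\dim V(\la)$. As $p$ was arbitrary, $Q$ is free. The kernel of $Q\to V^a_\bz(\la)$ has rank zero, so it is zero. This proves the theorem.

The quotient $V_\bz(\la)/V_\bz(\la)_d$ has a filtration with free quotients, so it is free. This gives {\it i)}. Hence the filtration commutes with base change, which gives {\it ii)}.

For {\it iii)}, note that $J_k(\la)$ is spanned by the elements $f^{(\bs)}(b\circ f_\al)^{(m)}$ with $m>\langle\la,\al^\vee\rangle$. The value of $F$ on such an element is the coefficient of $y^\bs c^m$ in $F(y+c\,(b\circ f_\al))$. So the condition says that $F\in J_k(\la)^\perp$, and by {\it ii)} this space is $I_k(\la)^\perp$.
\end{proof}

\end{document}
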